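\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\BA{{\mathbf{A}}}
\def\BF{{\mathbf{F}}}
\def\BG{{\mathbf{G}}}
\def\BH{{\mathbf{H}}}
\def\BP{{\mathbf{P}}}
\def\BZ{{\mathbf{Z}}}
\def\CA{{\mathcal{A}}}
\def\CC{{\mathcal{C}}}
\def\CD{{\mathcal{D}}}
\def\CO{{\mathcal{O}}}
\def\CS{{\mathcal{S}}}
\def\Spec{\operatorname{Spec}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\GL{\operatorname{GL}\nolimits}
\def\loc{{\mathrm{loc}}}
\def\gl{{\mathrm{gl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Abhyankar's local-global conjecture]{Artin--Schreier--Kummer coverings
and Abhyankar's local-global conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Galois groups of \'etale coverings of the complement of $t$
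coordinate hyperplanes in affine $n$-space, in characteristic $p$, with those
of its formal germ at the origin. Abhyankar's local-global conjecture says that
these are the same groups. We disprove it for every $p$ and all $n\ge t\ge 2$.
The local covering is built on a product of Artin--Schreier curves that also appears in work of Bonnaf\'e
and Rouquier as a quotient of a Deligne--Lusztig variety. We also show that
the necessary condition of Harbater and van der Put is not sufficient, and we
solve the local problem for two large families of groups.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Ra} and \cite{Ha1}, Raynaud and Harbater determined the set $\pi_A(X)$
of finite Galois groups of connected \'etale coverings of an affine curve $X$,
over an algebraically closed field $k$ of characteristic $p$. This article is
about the same problem for the complement of a normal crossing divisor, which
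has a global form and a local form:
$$X^\gl_{n,t}=\Spec k[x_1,\ldots,x_n][(x_1\cdots x_t)^{-1}],\quad
X^\loc_{n,t}=\Spec k[[x_1,\ldots,x_n]][(x_1\cdots x_t)^{-1}].$$
We show that $\pi_A(X^\loc_{n,t})\ne\pi_A(X^\gl_{n,t})$ whenever $n\ge t\ge 2$
(Theorem \ref{main}). This settles Abhyankar's local-global conjecture in the
negative.

\medskip
Abhyankar made three conjectures on these sets, for $n\ge 2$
(\cite{Ab1,Ab2}, see \cite{HOPS} for a survey). Let $p(G)$ be the subgroup of a
finite group $G$ generated by its $p$-subgroups. The local conjecture and the
global conjecture say that $G$ occurs if and only if $G/p(G)$ is abelian and
generated by $t$ elements. The local-global conjecture says only that the two
sets are equal.

All three hold when $t=1$, by \cite{Ra,Ha1} and by a theorem of Harbater and
Stevenson \cite{HaSt}. When $t\ge 2$, Harbater and van der Put \cite{HaPu}
disproved the first two. They showed that $p(G)$ must have an abelian supplement
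generated by $t$ elements, and Guralnick gave groups where no such supplement
exists. Their obstruction is the same for both schemes. To our knowledge, it has
remained unknown whether the two sets agree, and whether the existence of a
supplement is enough.

The second question also has a negative answer (Proposition \ref{notsufficient}):
supplements have to normalize enough $p$-subgroups (Proposition \ref{necessary}).
In the other direction, a supplement that normalizes a Sylow $p$-subgroup always
gives a local covering (Theorem \ref{existence}). We deduce a complete solution
of the local problem when the Sylow $p$-subgroups intersect trivially, and when
$p(G)$ is quasi-simple of Lie type in characteristic $p$
(Corollary \ref{families}).

\smallskip
The counterexample involves a surface that also appears in work of Bonnaf\'e and Rouquier \cite[\S 3]{BonRou},
who build on Lusztig's work \cite{Lu}. They divide the Deligne--Lusztig variety of
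a Coxeter element by the derived unipotent group, and describe the quotient as a
covering of a torus made of Artin--Schreier--Kummer curves. They then compute
its cohomology one character of the wild group at a time. The regular
characters, which are those of Gelfand--Graev theory, occur only in the middle
degree. So, in rank two, they are absent from $H^1$.

We pull that surface back to $X^\loc_{2,2}$, in such a way that both of its tame
boundary curves lie above the closed point. Tame coverings of the two factors
can then be glued with a twist (\S\ref{secglue}), and a regular character appears
in $H^1$. We write down a solvable group that uses this class together with the
classes present on the whole surface (\S\ref{secgroup}). We then show that no
pair of Artin--Schreier equations on $X^\gl_{n,t}$ can produce it
(\S\ref{secglobal}).

\medskip
The use of iterated Laurent series to constrain Galois groups is due to Harbater
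and van der Put. The patching methods are those of Harbater and Raynaud, and they
were applied to the local problem in \cite{HaSt}.

\tableofcontents

\section{Preliminaries}
This section collects known facts, in the form we need.

\subsection{Definitions}
\subsubsection{}
Let $k$ be an algebraically closed field of characteristic $p>0$. Given $m$
prime to $p$, we put $\mu_m=\mu_m(k)$.

A finite group $G$ is {\it quasi-$p$} if $G=p(G)$. A {\it $t$-supplement} in $G$
is an abelian subgroup $A$ of order prime to $p$, generated by $t$ elements,
such that $G=p(G)A$.

\subsubsection{}
A {\it $G$-torsor} on a scheme $X$ is a finite \'etale $X$-scheme on which $G$
acts, simply transitively on the geometric fibres. It induces a $G'$-torsor
along any morphism $G\to G'$. When $X$ is connected, the {\it monodromy group} of
the torsor is the stabilizer of a connected component. It is defined up to
conjugacy, and pulling back to another connected scheme replaces it by a
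subgroup. Thus $\pi_A(X)$ is the set of groups that admit a connected torsor.

Given an invertible function $f$, we denote by $\kappa_m(f)$ the
$\mu_m$-torsor of $m$-th roots of $f$.

\subsubsection{}
Let $1\le t\le n$ and let $X$ be $X^\gl_{n,t}$ or $X^\loc_{n,t}$. The
{\it boundary divisors} of $X$ are the $x_i=0$ for $i\le t$, together with the
$x_i=\infty$ for $i\le n$ in the global case. A {\it Kummer torsor} is a torsor
induced from $\kappa_m(x_1)\times\cdots\times\kappa_m(x_t)$, for some $m$.

\subsection{Ramification}
\subsubsection{Tame coverings}

\begin{lemma}
\label{tame}
A connected torsor on $X$ that is tamely ramified along the boundary divisors is
a Kummer torsor. In particular, if $G\in\pi_A(X)$, then $G/p(G)$ is abelian and
generated by $t$ elements.
\end{lemma}

\begin{proof}
Extract $m$-th roots of all the coordinates, for a suitable $m$ prime to $p$. By
Abhyankar's lemma and purity \cite[X, \S 3]{SGA1}, the torsor then extends to
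$(\BP^1)^n$, or to the spectrum of a power series ring over $k$. These schemes
are simply connected. So, the torsor is induced from $\prod_{i\le n}\kappa_m(x_i)$.
The factors with $i>t$ play no role, as the torsor is unramified along $x_i=0$
for those $i$.
\end{proof}

\subsubsection{Laurent series}
In the global case, let $(z_1,\ldots,z_n)$ be a basis of the group of Laurent
monomials in $x_1,\ldots,x_n$. In the local case, let it be a permutation of
$(x_1,\ldots,x_n)$. The field $\Omega=k((z_1))\cdots((z_n))$ contains $\CO(X)$.
It is henselian for a valuation with residue field $k$ and value group $\BZ^n$,
ordered lexicographically with the exponent of $z_n$ dominant.

The next lemma is essentially the argument of \cite{HaPu}.

\begin{lemma}
\label{laurent}
Let $Y$ be a connected $G$-torsor on $X$ and let $D$ be its monodromy group over
$\Omega$.
\begin{itemize}
\item[(a)] The group $D$ has a normal Sylow $p$-subgroup and contains a
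$t$-supplement of $G$.
\item[(b)] Given a boundary divisor, one can choose $(z_1,\ldots,z_n)$ so that
$D$ contains an inertia group of $Y$ along that divisor.
\end{itemize}
\end{lemma}

\begin{proof}
The Galois group of a finite extension of $\Omega$ is its own inertia group. So,
$D=S\rtimes A$, with $S$ a $p$-group and $A$ abelian of order prime to $p$
\cite[\S 5.3]{EnPr}. The torsor $Y/p(G)$ is a Kummer torsor by Lemma \ref{tame}.
It stays connected over $\Omega$, because the valuations of $x_1,\ldots,x_n$
form a basis of $\BZ^n$. Hence $G=p(G)A$, and we obtain a $t$-supplement by
lifting $t$ generators of $G/p(G)$ to $A$.

For (b), take for $z_n$ the equation $x_i^{\pm1}$ of the divisor, and for
$z_1,\ldots,z_{n-1}$ the other coordinates. The ring
$k((z_1))\cdots((z_{n-1}))[[z_n]]$ has ramification index $1$ over the local ring
of the divisor. The residue extension is separable, since $z_1,\ldots,z_{n-1}$
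is a $p$-basis of both residue fields. Such a base change commutes with
normalization, so it preserves inertia groups.
\end{proof}

\subsubsection{The affine line}
Let $Q$ and $S$ be subgroups of a finite group, with $S$ a $p$-group. We say that
$(Q,S)$ is {\it admissible} if there is a connected $Q$-torsor on
$\BA^1=\Spec k[w]$ that has an inertia group at infinity contained in $S$.

\begin{thm}[Raynaud]
\label{raynaud}
\begin{itemize}
\item[(a)] If $Q$ is quasi-$p$ and $S$ contains a Sylow $p$-subgroup of $Q$, then
$(Q,S)$ is admissible.
\item[(b)] If $S\subset Q$ and $Q$ is generated by subgroups $Q_j$ such that each
$(Q_j,S)$ is admissible, then $(Q,S)$ is admissible.
\end{itemize}
\end{thm}

Part (a) is the main theorem of \cite{Ra}, followed by a base change
$w\mapsto w^m$ that removes the tame part of the inertia group. Part (b) is
contained in \cite[Th\'eor\`eme 2.2.3]{Ra}.

\subsection{Patching}
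\label{secpatch}
\subsubsection{}
Let $R$ be a ring of formal power series over $k$ in finitely many variables. Let
$\varpi\ne0$ be in its maximal ideal and let $B=R[\varpi^{-1}]$. We denote by
$R\langle z\rangle$ the $\varpi$-adic completion of $R[z]$ and we put
$B\langle z\rangle=R\langle z\rangle[\varpi^{-1}]$. We define
$B\langle z^{-1}\rangle$ and $B\langle z,z^{-1}\rangle$ in the same way.

Let $h\in R[y]$ be monic of positive degree and let $N\ge0$. The formula
$z=h(y)/\varpi^N$ defines a finite flat map from the $y$-line $\BP^1_B$ to the
$z$-line. Its base changes to $B\langle z\rangle$, $B\langle z^{-1}\rangle$ and
$B\langle z,z^{-1}\rangle$ are affine schemes $\CD$, $\CD'$ and $\CC$. They are
the regions $|z|\le1$, $|z|\ge1$ and $|z|=1$ of the $y$-line.

We assume that $y$ is invertible on $\CC$. We denote by $\CD^*$ and $\CD^{\prime*}$
the inverse images of $\BG_{m,B}=\Spec B[y^{\pm1}]$ in $\CD$ and $\CD'$.

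\begin{lemma}
\label{patch}
Restriction is an equivalence from $G$-torsors on $\BG_{m,B}$ to triples made of
a $G$-torsor on $\CD^*$, a $G$-torsor on $\CD^{\prime*}$ and an isomorphism between
their restrictions to $\CC$.
\end{lemma}

\begin{proof}
The analogous statement for coherent sheaves on the $z$-line is Grothendieck's
existence theorem \cite[5.1.4]{EGA} with $\varpi$ inverted, that is, rigid GAGA
(cf.\ \cite[\S\S 3--4]{Ha2}). Taking direct images, we see that coherent
algebras on the $y$-line are equivalent to coherent algebras on $\CD$ and $\CD'$
with an isomorphism over $\CC$.

The map $\CD\sqcup\CD'\to\BP^1_B$ is faithfully flat. It is regular because
$R[z]$ is excellent, so it commutes with normalization. We apply the equivalence
above to the normalizations of $\CD$ and $\CD'$ in the given torsors. The
resulting algebra defines a torsor on $\BG_{m,B}$, since this can be checked
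after a faithfully flat base change.
\end{proof}

\subsubsection{}
The following approximation lemma is a variant of \cite[\S 4]{Ra}.

\begin{lemma}
\label{lift}
Let $\CC\to U$ be a morphism of affine schemes such that $\CO(U)$ has dense image
in $\CO(\CC)$. Let $S$ be a normal $p$-subgroup of a finite group $D$ and let
$\bar{Y}$ be a $D/S$-torsor on $U$. Then, every lift of $\bar{Y}|_\CC$ to a
$D$-torsor is the restriction of a lift of $\bar{Y}$.
\end{lemma}

\begin{proof}
By induction on $|S|$, we may assume that $S$ is elementary abelian. Let $\CS$ be
the local system on $U$ obtained by twisting $S$ by $\bar{Y}$. The obstruction to
lifting $\bar{Y}$ lies in $H^2(U,\CS)$, and the isomorphism classes of lifts are
permuted simply transitively by $H^1(U,\CS)$. The same holds on $\CC$.

Let $M$ be the module of sections of the vector bundle $\CS\otimes_{\BF_p}\CO_U$,
with its Frobenius map $F$, and let $\hat{M}=M\otimes_{\CO(U)}\CO(\CC)$. The
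Artin--Schreier sequence gives $H^2(U,\CS)=0$, $H^1(U,\CS)=M/(1-F)M$ and
$H^1(\CC,\CS)=\hat{M}/(1-F)\hat{M}$. The series $\sum_{i\ge0}F^i(s)$ converges for
all $s$ in a neighbourhood of $0$ in $\hat{M}$, so $(1-F)\hat{M}$ is open. As $M$
has dense image in $\hat{M}$, the map $H^1(U,\CS)\to H^1(\CC,\CS)$ is onto.
\end{proof}

\section{Supplements}

\begin{quotation}
\noindent{\bf Notation:} {\it From now on, we fix integers $n\ge t\ge2$.}
\end{quotation}

\subsection{A necessary condition}

\begin{prop}
\label{necessary}
Let $G$ be in $\pi_A(X^\gl_{n,t})$ or in $\pi_A(X^\loc_{n,t})$. Then, $G$ has a
$t$-supplement, and $p(G)$ is generated by those $p$-subgroups that are
normalized by some $t$-supplement.
\end{prop}

\begin{proof}
The first statement is Lemma \ref{laurent}(a). Let $G_1$ be generated by the
$p$-subgroups in the second statement. This is a normal subgroup of $G$. Let $Y$
be a connected $G$-torsor. By Lemma \ref{laurent}, the group $G_1$ contains the
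wild inertia groups of $Y$ along the boundary divisors. So, $Y/G_1$ is tamely
ramified, and $|G/G_1|$ is prime to $p$ by Lemma \ref{tame}.
\end{proof}

\subsection{Local coverings}
\subsubsection{}
\label{secdisc}
We construct a disc, inside the local scheme, on which a given Kummer torsor
splits. Its centre is a quasi-ordinary hypersurface.

We put $y=x_t$ and $\varpi=x_1\cdots x_{t-1}$, and we take for $R$ the ring of
power series in the $x_i$ with $i\ne t$. Note that $X^\loc_{n,t}$ is the spectrum
of $R[[y]][(\varpi y)^{-1}]$, so it maps to $\BG_{m,B}$.

Let $m$ be prime to $p$. Let $R'=R[s_1,\ldots,s_{t-1}]$, where $s_i^m=x_i$. The
ring $B'=R'[\varpi^{-1}]$ is \'etale and Galois over $B$, with group
$\Gamma=\mu_m^{t-1}$. We put
$$\eta=\varpi\,(1+s_1+s_1s_2+\cdots+s_1\cdots s_{t-1})\quad\textrm{and}\quad
h(y)=\prod_{\gamma\in\Gamma}(y-\gamma\eta)\in R[y].$$

\begin{lemma}
\label{disc}
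For $N$ large enough, there is an isomorphism of $B\langle z\rangle$-algebras
$\CO(\CD)\simeq B'\langle z\rangle$ that sends $y$ to an element of
$\eta+\varpi^3R'\langle z\rangle$. The functions $x_1,\ldots,x_t$ are $m$-th
powers of units on $\CD$, and the map $\CD\to\BG_{m,B}$ factors through
$X^\loc_{n,t}$.
\end{lemma}

\begin{proof}
Let $\gamma\ne1$ and let $i$ be minimal such that $\gamma s_i\ne s_i$. Then,
$\gamma\eta-\eta$ is the product of $\varpi s_1\cdots s_i$ by a unit of $R'$, so it
divides $\varpi^2$. In particular, $h'(\eta)$ divides a power of $\varpi$. By
Hensel's lemma, for $N$ large, the equation $h(y)=\varpi^Nz$ has a solution
$y_0\in\eta+\varpi^3R'\langle z\rangle$.

The differences between the $\Gamma$-conjugates of $y_0$ are units in
$B'\langle z\rangle$. So, $1,y_0,\ldots,y_0^{|\Gamma|-1}$ is a basis of
$B'\langle z\rangle$ over $B\langle z\rangle$. This gives the isomorphism, since
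$\CO(\CD)=B\langle z\rangle[y]/(h(y)-\varpi^Nz)$.

We have $y_0=\varpi\,\varepsilon\,\varepsilon'$, with $\varepsilon\in R^{\prime\times}$
and $\varepsilon'\in1+\varpi R'\langle z\rangle$. Each of the three factors is an
$m$-th power of a unit of $B'\langle z\rangle$. Finally, $y_0$ is topologically
nilpotent, so $R[y]\to R'\langle z\rangle$ extends to $R[[y]]$.
\end{proof}

\subsubsection{}
We now place a covering of the affine line on this disc.

\begin{thm}
\label{existence}
Let $G$ be a finite group and $Q=p(G)$. Assume that a $t$-supplement $A$
normalizes a $p$-subgroup $S$ such that $(Q,S)$ is admissible. Then,
$G\in\pi_A(X^\loc_{n,t})$.

This holds in particular if $A$ normalizes a Sylow $p$-subgroup of $G$.
\end{thm}

\begin{proof}
We use \S\ref{secdisc} with $m=|A|$. Choose a surjection $\mu_m^t\to A$ and let
$\kappa$ be the $A$-torsor on $\BG_{m,B}$ induced from
$\prod_{i\le t}\kappa_m(x_i)$. We fix a trivialization of $\kappa$ on $\CD$
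(Lemma \ref{disc}).

Let $V$ be a connected $Q$-torsor on $\Spec k[w]$ with an inertia group at infinity
contained in $S$. Let $V_\CD$ be its pull-back to $\CD$ by $w=z/\varpi$. On $\CC$, the
function $w^{-1}=\varpi z^{-1}$ is topologically nilpotent, so $k[w]\to\CO(\CC)$
factors through $k((w^{-1}))$. Hence, $V_\CD|_\CC$ is induced from an $S$-torsor $T$.

Let $D=S\rtimes A\subset G$. Through our trivialization, the $D$-torsor induced
from $T$ is a lift of $\kappa|_\CC$. Let $U=\Spec B[y^{\pm1},h^{-1}]$. The ring
$\CO(U)$ has dense image in $\CO(\CC)$. By Lemma \ref{lift}, this lift extends to
a lift $\tilde{\kappa}$ of $\kappa$ on $U$.

The map $\CD^{\prime*}\to\BG_{m,B}$ factors through $U$. The $G$-torsors induced from
$V_\CD$ on $\CD$ and from $\tilde{\kappa}$ on $\CD^{\prime*}$ agree on $\CC$. By
Lemma \ref{patch}, they come from a $G$-torsor $Y$ on $\BG_{m,B}$. Let $G_1$ be
the monodromy group of $Y$ over $X^\loc_{n,t}$.

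The torsors $Y/Q$ and $\kappa/(A\cap Q)$ have isomorphic patching data, so they
are isomorphic. The second one is connected over $X^\loc_{n,t}$, so $G=QG_1$.

Consider the continuous morphism $\CO(\CD)=B'\langle z\rangle\to k(w)((\epsilon))$
that sends each $s_i$ to $\epsilon$, the $x_j$ with $j>t$ to $0$, and $z$ to
$\varpi w$. Over $k(w)((\epsilon))$, the torsor $Y$ is induced from $V$, and $V$
stays connected. Since $\CD$ maps to $X^\loc_{n,t}$, we have $Q\subset G_1$. So,
$G_1=G$.

The last statement follows from Theorem \ref{raynaud}(a).
\end{proof}

\subsection{Two families of groups}
By a quasi-simple group of Lie type in characteristic $p$, we mean a quasi-simple
central quotient of $\BH^F$, where $\BH$ is a simple simply connected algebraic
group over $\bar{\BF}_p$ and $F$ is a Steinberg endomorphism.

\begin{cor}
\label{families}
Let $G$ be a finite group of order divisible by $p$. Assume one of the following:
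\begin{itemize}
\item[(1)] distinct Sylow $p$-subgroups of $G$ intersect trivially;
\item[(2)] $p(G)$ is quasi-simple of Lie type in characteristic $p$.
\end{itemize}
Then, $G\in\pi_A(X^\loc_{n,t})$ if and only if some $t$-supplement normalizes a
non-trivial $p$-subgroup of $G$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{necessary}. Conversely, let $A$ be
a $t$-supplement that normalizes a $p$-subgroup $S\ne1$. In case (1), $A$
normalizes the only Sylow $p$-subgroup containing $S$, and Theorem \ref{existence}
applies.

In case (2), let $Q=p(G)$. Replacing $S$ repeatedly by $O_p(N_Q(S))$, we may assume
that $S=O_p(N_Q(S))$. By the theorem of Borel and Tits \cite[\S 3.1]{GLS}, $S$ is
then the unipotent radical of a proper parabolic subgroup $P_J$ of $Q$. We may
take $P_J$ standard, attached to a set $J$ of simple roots of the $BN$-pair of $Q$.

Given a simple root $\alpha\notin J$, let $Q_\alpha$ be generated by the root
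subgroups $U_\alpha$ and $U_{-\alpha}$. It is quasi-$p$, and its Sylow
$p$-subgroup $U_\alpha$ lies in $S$. By Theorem \ref{raynaud}(a), the pair
$(gQ_\alpha g^{-1},S)$ is admissible for every $g\in P_J$. The subgroup generated by
all these $gQ_\alpha g^{-1}$ is normalized by $P_J$ and by the $Q_\alpha$, hence by
$Q$. It is not central, so it is $Q$. Thus, $(Q,S)$ is admissible by Theorem
\ref{raynaud}(b), and Theorem \ref{existence} applies.
\end{proof}

\section{Products of Artin--Schreier curves}

\begin{quotation}
\noindent{\bf Notation:} {\it Let $\ell$ be a prime different from $p$ and let
$\zeta$ be a generator of $\mu_\ell$.}
\end{quotation}

\subsection{The curves}
\label{seccurves}
Let $Z=\BA^1-\BF_p$, with coordinate $\xi$. It is an $\BF_p$-torsor on $\BG_m$ for
the map $u=\xi^p-\xi$. For a split group of semisimple rank two over $\BF_p$, the
surface $Z\times Z$ is the quotient of the Coxeter variety by the derived
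unipotent group \cite[\S 3.1]{BonRou}. The tame coverings used in
\cite[\S 3.2]{BonRou} are products of curves $\xi^p-\xi=r^\ell$. We need a covering
of $Z$ that also sees the non-trivial characters of $\BF_p$, namely
$$\tilde{Z}=\{(\xi,(r_i)_{i\in\BF_p})\in Z\times\BG_m^p\ |\ r_i^\ell=\xi-i
\textrm{ for all }i\}.$$
Let $W=\mu_\ell^{\BF_p}\rtimes\BF_p$ be the wreath product, and let
$\iota:\mu_\ell\to W$ be the inclusion of the factor indexed by $0$.

\begin{lemma}
\label{curve}
The curve $\tilde{Z}$ is a connected $W$-torsor on $\BG_m=\Spec k[u^{\pm1}]$. Over
$k((u))$, it is induced from $\kappa_\ell(u)$ along $\iota$.
\end{lemma}

\begin{proof}
The functions $\xi-i$ are independent modulo $\ell$-th powers in $k(\xi)$, which
gives the first statement. The equation $\xi^p-\xi=u$ has a solution
$\xi\in uk[[u]]$. The elements $\xi/u$ and $\xi-i$, for $i\ne0$, are then units of
$k[[u]]$, so they have $\ell$-th roots.
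\end{proof}

Given an invertible function $f$, we denote by $\tilde{Z}(f)$ the pull-back of
$\tilde{Z}$ by $u=f$.

\subsection{Gluing}
\label{secglue}
The product $\tilde{Z}\times\tilde{Z}$ has group $W\times W$. On the local scheme,
the two factors can be combined without making their wild parts commute.

\begin{prop}
\label{glue}
Let $G$ be a finite group generated by elements $a,b$ of order $\ell$ and elements
$\sigma,\tau$ of order $p$. Assume that
\begin{itemize}
\item[(1)] $a$ commutes with $b$ and $\sigma$, and $b$ commutes with $\tau$;
\item[(2)] the $\langle\sigma\rangle$-conjugates of $b$ commute with each other,
and so do the $\langle\tau\rangle$-conjugates of $a$.
\end{itemize}
Then, $G\in\pi_A(X^\loc_{2,2})$.
\end{prop}

\begin{proof}
We write $x=x_1$ and $y=x_2$, and we put
$$u=y/x\quad\textrm{and}\quad v=x^2/y,\quad\textrm{so that}\quad uv=x.$$
We use \S\ref{secpatch} with $R=k[[x]]$, $\varpi=x$, $h=y^2$ and $N=3$. Then,
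$z=u/v$, so $\CD'$ is the region $|v|\le|u|$ and $\CD$ is the region $|u|\le|v|$.

By (1) and (2), there are morphisms $\phi_1:W\times\mu_\ell\to G$ and
$\phi_2:\mu_\ell\times W\to G$ such that
\begin{align*}
&\phi_1(\iota(\zeta),1)=b,&&\phi_1(1,\zeta)=a,&&\phi_1(\BF_p\times1)=\langle\sigma\rangle,\\
&\phi_2(\zeta,1)=b,&&\phi_2(1,\iota(\zeta))=a,&&\phi_2(1\times\BF_p)=\langle\tau\rangle.
\end{align*}
Consider the torsors
$$T_1=\tilde{Z}(u)\times\kappa_\ell(v)\textrm{ on }\CD^{\prime*}\quad\textrm{and}\quad
T_2=\kappa_\ell(u)\times\tilde{Z}(v)\textrm{ on }\CD^*.$$
On $\CC$, the functions $u$ and $v$ are topologically nilpotent units, since
$u^2=xz$ and $v^2=xz^{-1}$. By Lemma \ref{curve}, both $T_1|_\CC$ and $T_2|_\CC$ are
induced from $T_0=\kappa_\ell(u)\times\kappa_\ell(v)$. The morphisms $\phi_1$ and
$\phi_2$ agree on $\mu_\ell\times\mu_\ell$. So, the $G$-torsors induced from $T_1$ and
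$T_2$ agree on $\CC$. By Lemma \ref{patch}, they come from a $G$-torsor on
$\BG_{m,B}$. Let $Y$ be its pull-back to $X^\loc_{2,2}$. We show that $Y$ is connected.

Let $\CA_1$ and $\CA_2$ be the spectra of the affinoid algebras, over $k((x))$, of
the closed annuli $|v|\le|u|\le1$ and $|u|\le|v|\le1$. They are connected, and they
map to $\CD^{\prime*}$ and to $\CD^*$ respectively. The function $y=xu$ is a
topologically nilpotent unit on both. We thus have maps
$\CC\to\CA_i\to X^\loc_{2,2}$, and the composite does not depend on $i$.

The point $|u|=1$ of $\CA_1$ gives a morphism $\CO(\CA_1)\to k(u)((x))$. Over this
field, $\tilde{Z}(u)$ is an unramified field extension, and
$\kappa_\ell(v)=\kappa_\ell(x/u)$ is a totally ramified one. So, $T_1|_{\CA_1}$ is
connected. In the same way, $T_2|_{\CA_2}$ is connected.

The images of $T_1|_{\CA_1}$ and $T_2|_{\CA_2}$ in $Y$ both contain the image of
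$T_0$. They lie therefore in the same connected component of $Y$. The stabilizer
of that component contains the images of $\phi_1$ and $\phi_2$, which generate $G$.
\end{proof}

\section{The counterexample}

\begin{quotation}
\noindent{\bf Hypothesis:} {\it In this section, the prime $\ell$ is congruent to
$1$ modulo $p$. We fix $\omega\in\BF_\ell^\times$ of order $p$.}
\end{quotation}

\subsection{The group}
\label{secgroup}
Let $H$ be the subgroup of $\GL_5(\BF_\ell)$ of matrices
$$\begin{pmatrix}
1&*&*&*&*\\
0&\lambda&*&0&*\\
0&0&\mu&0&*\\
0&0&0&1&*\\
0&0&0&0&1
\end{pmatrix},\qquad \lambda^p=\mu^p=1.$$
It has order $p^2\ell^8$. We have $H=E\rtimes P$, where $E$ is the subgroup of
unitriangular matrices and $P\simeq(\BZ/p)^2$ is the subgroup of diagonal
matrices. We denote by $e_{ij}$ the matrix units. The map
$$\theta:H\to\BF_\ell^2,\quad g\mapsto(g_{14},g_{45})$$
is a surjective morphism of groups.

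\begin{lemma}
\label{group}
\begin{itemize}
\item[(a)] We have $p(H)=\ker\theta$.
\item[(b)] No abelian subgroup of $N_H(P)$ is mapped onto $\BF_\ell^2$ by $\theta$.
\item[(c)] The centre of $E$ is contained in $\ker\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\ker\theta$ contains $p(H)$. It is generated by $P$ and by the cyclic
groups $1+\BF_\ell e_{12}$, $1+\BF_\ell e_{23}$ and $1+\BF_\ell e_{35}$. The group
$P$ acts on these by the non-trivial characters $\lambda^{-1}$, $\lambda\mu^{-1}$
and $\mu$, so they lie in $[P,E]\subset p(H)$. This gives (a).

We have $N_H(P)=P\times C_E(P)$ and
$C_E(P)=1+\BF_\ell e_{14}+\BF_\ell e_{45}+\BF_\ell e_{15}$. Two elements $g,g'$ of
$C_E(P)$ commute only if $g_{14}g'_{45}=g_{45}g'_{14}$. This gives (b).

Finally, if $g\in E$ commutes with $1+e_{45}$ and with $1+e_{14}$, then comparing the
$(1,5)$ entries gives $g_{14}=g_{45}=0$.
\end{proof}

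We put $H_t=H\times\mu_\ell^{t-2}$ and $E_t=E\times\mu_\ell^{t-2}$. So,
$H_t/E_t\simeq P$ and $H_t/p(H_t)\simeq\BF_\ell^t$.

\subsection{The local problem}

\begin{prop}
\label{local}
We have $H_t\in\pi_A(X^\loc_{n,t})$.
\end{prop}

\begin{proof}
We first apply Proposition \ref{glue} to $H$, with
\begin{align*}
a&=1+e_{12}+e_{14},&\sigma&=1+(\omega-1)e_{33},\\
b&=1+e_{25}+e_{35}-e_{45},&\tau&=1+(\omega-1)(e_{22}-e_{23}).
\end{align*}
The matrices $a-1$ and $b-1$ have square zero, while $e_{33}$ and $e_{22}-e_{23}$ are
idempotents. So, $a$ and $b$ have order $\ell$, and $\sigma$ and $\tau$ have order $p$.
For each of the pairs $(a,b)$, $(a,\sigma)$ and $(b,\tau)$, the product of the two
matrices minus the identity is zero in either order. This gives condition (1).
We have
\begin{align*}
\sigma^ib\sigma^{-i}&=1+e_{25}+\omega^ie_{35}-e_{45},\\
\tau^{-i}a\tau^i&=1+\omega^ie_{12}+(1-\omega^i)e_{13}+e_{14},
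\end{align*}
and condition (2) follows.

The matrices $\sigma$ and $\tau$ do not commute, and their commutator is $1+ce_{23}$
for some $c\ne0$. The map $g\mapsto(g_{12},g_{14},g_{23},g_{35},g_{45})$ identifies
$E/[E,E]$ with $\BF_\ell^5$. The images of $a$, $\tau^{-1}a\tau$, $[\sigma,\tau]$, $b$
and $\sigma b\sigma^{-1}$ are
$$(1,1,0,0,0),\ (\omega,1,0,0,0),\ (0,0,c,0,0),\ (0,0,0,1,-1),\ (0,0,0,\omega,-1).$$
They form a basis, so these five elements generate the $\ell$-group $E$. The images
of $\sigma$ and $\tau$ generate $H/E$. Hence, there is a connected $H$-torsor $Y$ on
$X^\loc_{2,2}$.

The pull-back of $Y$ to $X^\loc_{n,2}$ is connected, because
$X^\loc_{n,2}\to X^\loc_{2,2}$ has a section. It stays connected over the dense
open subset $X^\loc_{n,t}$, by normality. Consider its product with
$\kappa_\ell(x_3)\times\cdots\times\kappa_\ell(x_t)$. The monodromy group of this
$H_t$-torsor maps onto $H$. It contains $\mu_\ell^{t-2}$, which is generated by the
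inertia groups along $x_3=0,\ldots,x_t=0$. So, it is $H_t$.
\end{proof}

\begin{rem}
The quotient $Y/E$ is the pull-back of the surface $Z\times Z$ of \S\ref{seccurves}
by $(u,v)$. The entries of $E/[E,E]$ give five classes in $H^1(Y/E,\BF_\ell)$.
Those given by $g_{14}$, $g_{45}$, $g_{12}$ and $g_{35}$ belong to characters of $P$
that are trivial on one of the two factors. The class given by $g_{23}$ belongs to
the regular character $\lambda\mu^{-1}$. The K\"unneth formula shows that no such
class exists on $Z\times Z$, as in \cite[\S 3.3]{BonRou}. It comes from the loops in
the configuration of lines $\xi=i$ and $\xi'=j$ at the boundary of $Z\times Z$.
\end{rem}

\subsection{The global problem}
\label{secglobal}
In this subsection, $X=X^\gl_{n,t}$. We assume that $Y$ is a connected $H_t$-torsor
on $X$, and we derive a contradiction.

\begin{lemma}
\label{line}
After a monomial change of the coordinates $x_1,\ldots,x_t$, the $P$-torsor $Y/E_t$
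is the pull-back of a torsor on $\BG_m$ by $x_1$.
\end{lemma}

\begin{proof}
Every class in $H^1(X,\BF_p)=\CO(X)/\{g^p-g\}$ has a unique representative in the
span of the monomials $x^\nu\in\CO(X)$ with $\nu\notin p\BZ^n$. Let
$P^*=\Hom(P,\BF_p)$. Given $\chi\in P^*$, let
$$f_\chi=\sum_\nu c_\nu(\chi)x^\nu$$
be the representative of the torsor induced from $Y/E_t$ along $\chi$. The maps
$c_\nu:P^*\to k$ are $\BF_p$-linear. Let $\Sigma$ be the set of $\nu$ with $c_\nu\ne0$
and let $K_\nu=\ker c_\nu$. Since $Y/E_t$ is connected, we have
$\bigcap_{\nu\in\Sigma}K_\nu=0$.

Let $\nu,\nu'\in\Sigma$, possibly equal, and assume that $\nu'$ is not a negative
multiple of $\nu$. We claim that $K_\nu\cap K_{\nu'}\ne0$.

There is a surjective linear form $\BZ^n\to\BZ$ that is negative on $\nu$ and $\nu'$.
So, there is a basis $(z_1,\ldots,z_n)$ of the group of Laurent monomials in which
$x^\nu$ and $x^{\nu'}$ have a negative exponent of $z_n$. Let $\Omega$ be the
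corresponding field. Assume $K_\nu\cap K_{\nu'}=0$ and let $\chi\ne0$. Then, $f_\chi$
involves $x^\nu$ or $x^{\nu'}$. Its valuation in $\Omega$ is negative and is not in
$p\BZ^n$, so $f_\chi$ is not of the form $g^p-g$ with $g\in\Omega$.

It follows that $Y/E_t$ stays connected over $\Omega$. The monodromy group of $Y$ over
$\Omega$ then contains a Sylow $p$-subgroup of $H_t$, which we may take to be $P$. By
Lemma \ref{laurent}(a), a $t$-supplement of $H_t$ normalizes $P$. Its projection to
$H$ contradicts Lemma \ref{group}(b). This proves the claim.

Taking $\nu=\nu'$, we see that each $K_\nu$ with $\nu\in\Sigma$ is a line in the plane
$P^*$. These lines are not all equal. Choose $\nu,\nu'\in\Sigma$ with
$K_\nu\ne K_{\nu'}$. By the claim, $\nu'$ is a negative multiple of $\nu$. Given
$\nu''\in\Sigma$, the line $K_{\nu''}$ differs from $K_\nu$ or from $K_{\nu'}$, so
$\nu''$ is a negative multiple of $\nu$ or of $\nu'$. Hence, $\Sigma\subset\BZ\nu_0$
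for some primitive vector $\nu_0$.

Both a positive and a negative power of $x^{\nu_0}$ lie in $\CO(X)$. So, $x^{\nu_0}$
involves only $x_1,\ldots,x_t$, and we may take it as the first coordinate.
\end{proof}

\begin{prop}
\label{global}
We have $H_t\notin\pi_A(X^\gl_{n,t})$.
\end{prop}

\begin{proof}
We write $X=\BG_m\times X_1$, where $X_1\simeq X^\gl_{n-1,t-1}$. By Lemma \ref{line},
we have $Y/E_t=C\times X_1$ for a smooth connected curve $C$.

The fundamental group prime to $p$ of a product of connected varieties over $k$ is
the product of those of the factors (\cite[XIII, 4.6]{SGA1}, \cite{Or}). Since
$Y\to C\times X_1$ is a connected $E_t$-torsor, the group $E_t$ is generated by two
subgroups that commute with each other: the image of $\pi_1(C)$, and the image $A$
of $\pi_1(X_1)$. The group $A$ is abelian by Lemma \ref{tame}. So, it is central in
$E_t$. By Lemma \ref{group}(c), its image in $H_t/p(H_t)\simeq\BF_\ell^t$ has dimension
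at most $t-2$.

On the other hand, Lemma \ref{tame} shows that $Y/p(H_t)$ is
$\kappa_\ell(x_1)\times\cdots\times\kappa_\ell(x_t)$, up to an automorphism of its
group. Its monodromy group over a fibre $\{x_1\}\times X_1$ has dimension $t-1$, and
that group is the image of $A$. This is a contradiction.
\end{proof}

\subsection{Abhyankar's conjecture}
We first answer the question on supplements. Let $H'$ be the subgroup of $H$ of
matrices that have the same third row and third column as the identity. We put
$H'_t=H'\times\mu_\ell^{t-2}$.

\begin{prop}
\label{notsufficient}
The group $H'_t$ has a $t$-supplement, but it belongs neither to
$\pi_A(X^\loc_{n,t})$ nor to $\pi_A(X^\gl_{n,t})$.
\end{prop}

\begin{proof}
As in Lemma \ref{group}(a), we have $p(H')=H'\cap\ker\theta$. The elements
$1+e_{12}+e_{14}$ and $1+e_{25}-e_{45}$ commute. Together with $\mu_\ell^{t-2}$, they
generate a $t$-supplement.

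The group $P'=P\cap H'$ is a Sylow $p$-subgroup of $H'$, of order $p$. Its normalizer
in $H'$ is $P'\times C_E(P)$, which is contained in $N_H(P)$. By Lemma \ref{group}(b),
no $t$-supplement of $H'_t$ normalizes a non-trivial $p$-subgroup. We conclude by
Proposition \ref{necessary}.
\end{proof}

\begin{thm}
\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let
$n\ge t\ge2$. For every prime $\ell\equiv1\pmod p$, the solvable group $H_t$, of order
$p^2\ell^{t+6}$, is the Galois group of a connected \'etale covering of
$$\Spec k[[x_1,\ldots,x_n]][(x_1\cdots x_t)^{-1}],$$
and is not the Galois group of a connected \'etale covering of
$$\Spec k[x_1,\ldots,x_n][(x_1\cdots x_t)^{-1}].$$
In particular, Abhyankar's local-global conjecture is false for all $n\ge t\ge2$.
\end{thm}

\begin{proof}
This follows from Propositions \ref{local} and \ref{global}. There are infinitely many
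primes $\ell$ as in the statement, by Dirichlet's theorem.
\end{proof}

\begin{rem}
Together with the case $t=1$ \cite{Ha1,HaSt}, the theorem shows that the conjecture
holds for $n\ge2$ and $1\le t\le n$ exactly when $t=1$.

We do not have a description of either set for arbitrary groups when $t\ge2$. The
group $H_t$ occurs locally although no $t$-supplement normalizes a Sylow
$p$-subgroup, so the last condition in Theorem \ref{existence} is not necessary. We do
not know whether that condition is sufficient in the global case, nor whether
$\pi_A(X^\gl_{n,t})$ is contained in $\pi_A(X^\loc_{n,t})$.
\end{rem}

\begin{thebibliography}{BonRou}

\bibitem[Ab1]{Ab1} S.~S.~Abhyankar,
{\em Local fundamental groups of algebraic varieties},
Proc. Amer. Math. Soc. {\bf 125} (1997), 1635--1641.

\bibitem[Ab2]{Ab2} S.~S.~Abhyankar,
{\em Resolution of singularities and modular Galois theory},
Bull. Amer. Math. Soc. {\bf 38} (2001), 131--169.

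\bibitem[BonRou]{BonRou} C.~Bonnaf\'e and R.~Rouquier,
{\em Coxeter orbits and modular representations},
Nagoya Math. J. {\bf 183} (2006), 1--34.

\bibitem[EGA]{EGA} A.~Grothendieck,
{\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie},
Publ. Math. IH\'ES {\bf 11} (1961).

\bibitem[EnPr]{EnPr} A.~J.~Engler and A.~Prestel,
``Valued fields'', Springer, 2005.

\bibitem[GLS]{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon,
``The classification of the finite simple groups, Number 3'',
Amer. Math. Soc., 1998.

\bibitem[Ha1]{Ha1} D.~Harbater,
{\em Abhyankar's conjecture on Galois groups over curves},
Invent. Math. {\bf 117} (1994), 1--25.

\bibitem[Ha2]{Ha2} D.~Harbater,
{\em Patching and Galois theory},
in ``Galois groups and fundamental groups'', MSRI Publ. {\bf 41},
Cambridge Univ. Press, 2003, 313--424.

\bibitem[HOPS]{HOPS} D.~Harbater, A.~Obus, R.~Pries and K.~Stevenson,
{\em Abhyankar's conjectures in Galois theory: current status and future directions},
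Bull. Amer. Math. Soc. {\bf 55} (2018), 239--287.

\bibitem[HaPu]{HaPu} D.~Harbater and M.~van der Put,
{\em Valued fields and covers in characteristic $p$} (with an appendix by
R.~Guralnick), in ``Valuation theory and its applications, I'',
Fields Inst. Commun. {\bf 32}, Amer. Math. Soc., 2002, 175--204.

\bibitem[HaSt]{HaSt} D.~Harbater and K.~Stevenson,
{\em Abhyankar's local conjecture on fundamental groups},
in ``Algebra, arithmetic and geometry with applications'', Springer, 2004.

\bibitem[Lu]{Lu} G.~Lusztig,
{\em Coxeter orbits and eigenspaces of Frobenius},
Invent. Math. {\bf 38} (1976), 101--159.

\bibitem[Or]{Or} F.~Orgogozo,
{\em Alt\'erations et groupe fondamental premier \`a $p$},
Bull. Soc. Math. France {\bf 131} (2003), 123--147.

\bibitem[Ra]{Ra} M.~Raynaud,
{\em Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture
d'Abhyankar}, Invent. Math. {\bf 116} (1994), 425--462.

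\bibitem[SGA1]{SGA1} A.~Grothendieck,
``Rev\^etements \'etales et groupe fondamental'',
Lecture Notes in Math. {\bf 224}, Springer, 1971.

\end{thebibliography}

\end{document}
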